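\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The large sieve and approximation on lines]{The large sieve and multiplicative Diophantine approximation on lines}
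\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Yang showed that almost every point of any planar line satisfies Littlewood's conjecture with two logarithms to spare. We give a short, elementary proof, using Farey fractions, the large sieve, and one second moment calculation. The same large sieve estimate also gives their effective equidistribution theorem in $\SL(3,\R)/\SL(3,\Z)$, without recourse to Str\"ombergsson's theorem or to Kloosterman sums.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Multiplicative Diophantine approximation}

Write $\la x\ra$ for the distance from $x\in\R$ to the nearest integer. Littlewood conjectured that $n\la n\alpha\ra\la n\beta\ra$ takes arbitrarily small values, whatever the real numbers $\alpha$ and $\beta$. For Lebesgue almost all pairs, Gallagher \cite{Gal} obtained the stronger conclusion
\begin{equation}\label{TwoLogs}
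\liminf_{n\to\infty} n(\log n)^2\la n\alpha\ra\la n\beta\ra=0.
\end{equation}
The question is harder when $(\alpha,\beta)$ is confined to a line. Vertical lines were treated by Beresnevich, Haynes, and Velani \cite{BHV}, and then by Chow \cite{Chow} using Bohr sets. The general case is \cite[Theorem 1.2]{CY}.

\begin{thm}[Chow--Yang]\label{thm:lines}
On every line in $\R^2$, almost every point $(\alpha,\beta)$ satisfies \eqref{TwoLogs}.
\end{thm}

The proof in \cite{CY} starts from Str\"ombergsson's effective Ratner theorem for affine lattices \cite{Str}, which relies on Weil's bound for Kloosterman sums. From this it derives an effective equidistribution theorem in $\SL(3,\R)/\SL(3,\Z)$. That theorem is combined with exponential mixing and smoothed cusp neighbourhoods, to prove quasi-independence for a two-parameter family of pruned sets. Lines with Liouville-type coefficients need a separate argument, based on Kleinbock's work on extremal subspaces \cite{Kle}.

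We know of no other proof for general lines. The Fourier-analytic method of Chow and Yu \cite{ChowYu} gives divergence results for hyperplanes in $\R^k$, but requires $k\ge9$. Datta and Jana \cite{DJ} have recently treated non-degenerate planar curves, by feeding a deeper effective Ratner theorem into the scheme of \cite{CY}.

Our proof of Theorem \ref{thm:lines} uses no dynamics, and its deepest input is the classical large sieve inequality. It works at one scale at a time, so it needs neither the divergence Borel--Cantelli lemma nor overlap estimates between scales. It also treats all irrational lines in the same way.

Several of the ideas have precedents. The principle behind our key estimate, Lemma \ref{lem:key}, is that a measure on the torus which is not concentrated has few large Fourier coefficients. This principle is central to the work of Bourgain, Furman, Lindenstrauss, and Mozes \cite{BFLM}; see also Kim \cite{Kim} for affine lattices. Here it reduces to a bilinear estimate of Vinogradov's type, applied at the denominator of a convergent, as in the study of $\alpha p$ modulo one \cite{Vau} and in Jiang's work on primes and irrational lines \cite{Jiang}. Comparing moments with their Lebesgue counterparts is the theme of \cite{ChowYu}. The independence of non-proportional linear forms modulo one is classical \cite{Spr}, and we pass from positive to full measure as in \cite{BDV,CY}.

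\subsection{Effective equidistribution}

The dynamical theorem of Chow and Yang \cite[Theorem 1.6]{CY} is of interest in its own right, and Lemma \ref{lem:key} gives a short proof of this too. Let $X=\SL(3,\R)/\SL(3,\Z)$ be the space of unimodular lattices in $\R^3$, with invariant probability measure $\mu$. Let $C_b^\ell(X)$ be the space of functions whose Lie derivatives of order at most $\ell$ are continuous and bounded, normed by the sum of their suprema. Put
\[
g_{t,s}=\begin{bmatrix}e^t&&\\&e^s&\\&&e^{-t-s}\end{bmatrix},
\qquad
u(\alpha,\beta)=\begin{bmatrix}1&&\alpha\\&1&\beta\\&&1\end{bmatrix}.
\]
A pair $(a,b)\in\R^2$ is \emph{Diophantine} if, for some $\kappa>0$,
\begin{equation}\label{Dio}
\max\{\la ka\ra,\la kb\ra\}\gg k^{-\kappa}\qquad(k\in\N).
\end{equation}

\begin{thm}[Chow--Yang]\label{thm:equi}
Let $(a,b)$ be Diophantine, and let $\cI$ be a compact interval. There exist $\ell\in\N$, $c\in(0,1)$, and $\eta>0$ such that
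\[
\int_J F\bigl(g_{t,s}u(a\beta+b,\beta)\Z^3\bigr)\dd\beta
=|J|\int_XF\dd\mu+O\bigl(e^{-\eta t}\|F\|_{C_b^\ell}\bigr),
\]
uniformly for $F\in C_b^\ell(X)$, subintervals $J\subseteq\cI$, and $0<t\le cs$.
\end{thm}

As in \cite{CY}, we fibre the problem over the space of planar lattices, and quote the standard equidistribution of expanding horospheres. The new feature is that the large sieve replaces Str\"ombergsson's theorem. We do not revisit the convergence results or the logarithm law of \cite{CY}.

\subsection{Organisation and notation}

We prove the key estimate in \S\ref{sec:farey}, and Theorem \ref{thm:lines} in \S\ref{sec:lines}. Theorem \ref{thm:equi} is proved in \S\ref{sec:equi}, which is independent of \S\ref{sec:lines}.

Throughout, $a,b\in\R$ and the compact interval $\cI$ are fixed, and implied constants may depend on them. They never depend on $J$ or $\eps$. We write $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$, and $|E|$ is the Lebesgue measure of $E$. The \emph{frequencies} of a function on $\T^2$ are the $\bw\in\Z^2$ at which its Fourier coefficient is non-zero.

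\section{Equidistribution along Farey arcs}\label{sec:farey}

A \emph{Farey arc} of order $K$ is an interval $\gamma=[p/q,p'/q']$ whose endpoints are consecutive among the reduced fractions with denominator at most $K$. Recall from \cite[Chapter III]{HW} that $p'q-pq'=1$ and $q+q'>K$. We parametrise the interior of $\gamma$ bijectively by $y\in(0,\infty)$, setting
\begin{equation}\label{param}
\beta=\frac{yp+p'}{Q},\qquad Q=yq+q',\qquad\text{so that}\quad
\Bigl|\frac{\mathrm d\beta}{\mathrm dy}\Bigr|=Q^{-2}.
\end{equation}
To the arc we attach the point
\[
\bx_\gamma=(ap+bq,\ ap'+bq')\in\T^2.
\]
Given $\bw=(m,n)\in\Z^2$, put $M=mp+np'$ and $N=mq+nq'$. With $\alpha=a\beta+b$, direct calculation gives
\begin{equation}\label{identities}
N\beta-M=\frac{m-ny}{Q},\qquad
N\alpha\equiv\bw\cdot\bx_\gamma+a(N\beta-M)\pmod 1.
\end{equation}

We will show that the points $\bx_\gamma$ behave like uniform random points. For this we use the large sieve inequality in its dual form \cite{MV}: if $t_1,\dots,t_r\in\T$ are $\delta$-separated and $c_1,\dots,c_r\in\mathbb C$ then
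\begin{equation}\label{LS}
\sum_m\Bigl|\sum_{j\le r}c_je(mt_j)\Bigr|^2\le(R+\delta^{-1})\sum_{j\le r}|c_j|^2,
\end{equation}
where $m$ runs over any $R$ consecutive integers.

Call an integer $K\ge2$ \emph{admissible} if $|\xi-r/K|\le K^{-2}$ for some $\xi\in\{a,b\}$ and some integer $r$ coprime to $K$. In that case
\begin{equation}\label{spacing}
\la k\xi\ra\ge\frac1K-\frac{|k|}{K^2}\ge\frac1{2K}\qquad(k\in\Z,\ 0<|k|\le K/2).
\end{equation}

\begin{lemma}\label{lem:key}
Let $K$ be admissible, and let $\cF$ be any set of Farey arcs of order $K$ contained in $\cI$. Let $T\ge K$ and $1\le h<T$. For $y\in\R$, put
\[
B(y)=\{(m,n)\in\Z^2:|m-ny|\le h/T,\ |n|\le hT\}.
\]
Then there is a function $\cE\ge0$, with $\int_U\cE(y)\dd y\ll h^2K^{-1/2}$ for every unit interval $U$, such that
\begin{equation}\label{transfer}
\biggl|\frac1{K^2}\sum_{\gamma\in\cF}P(\bx_\gamma)-\frac{\#\cF}{K^2}\int_{\T^2}P\biggr|\le\cE(y)\int_{\T^2}|P|
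\end{equation}
whenever $P$ is a trigonometric polynomial with frequencies in $B(y)$.
\end{lemma}

\begin{proof}
Define
\[
S(\bw)=\frac1{K^2}\sum_{\gamma\in\cF}e(\bw\cdot\bx_\gamma),\qquad
\cE(y)=\sum_{\mathbf 0\ne\bw\in B(y)}|S(\bw)|.
\]
The Fourier coefficients of $P$ are bounded by $\int|P|$, so \eqref{transfer} holds.

The left endpoints of the arcs give distinct integer points $(p,q)$ in a box of side $O(K)$. Partition these into $O(K)$ sets, each on a segment of length $K/2$, taking the segments parallel to the $p$-axis if $\xi=a$ and to the $q$-axis otherwise. Each set has at most $K$ elements, and on it the numbers $ap+bq$ are $(2K)^{-1}$-separated modulo one, by \eqref{spacing}.

A non-zero vector $(m,n)\in B(y)$ has $0<|n|\le hT$, because $h<T$. Fix such an $n$. As $y$ ranges over $U$, the integers $m$ with $(m,n)\in B(y)$ lie in a block of $4|n|$ consecutive integers. Apply \eqref{LS} on each segment, with points $ap+bq$ and coefficients $e(n(ap'+bq'))$. The triangle inequality in $\ell^2$ gives
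\[
\Bigl(\sum_m|S(m,n)|^2\Bigr)^{1/2}\ll K^{-2}\cdot K\cdot\bigl((|n|+K)K\bigr)^{1/2}\ll(hT/K)^{1/2},
\]
where $m$ runs over the block. By Cauchy--Schwarz,
\[
\sum_m|S(m,n)|\ll(|n|hT/K)^{1/2}.
\]
Finally, the set of $y$ with $(m,n)\in B(y)$ has measure at most $2h/(T|n|)$. Therefore
\[
\int_U\cE(y)\dd y\ll\sum_{1\le n\le hT}\frac h{Tn}\Bigl(\frac{nhT}K\Bigr)^{1/2}\ll h^2K^{-1/2}.
\qedhere
\]
\end{proof}

\section{Multiplicative approximation on planar lines}\label{sec:lines}

In this section, we prove Theorem \ref{thm:lines}. Exchanging the coordinates if necessary, we may write the line as $\alpha=a\beta+b$.

\subsection{Overview}

There are three steps.
\begin{enumerate}
\item \textbf{One scale suffices.} By the Lebesgue density theorem, it is enough to find one large solution for a fixed proportion of the points of each interval.
\item \textbf{A random model.} By \eqref{identities}, a solution arises from any $\bw$ for which $|m-ny|$ and $\la\bw\cdot\bx_\gamma\ra$ are both small. If $\bx_\gamma$ is replaced by a uniform random point, then these events are pairwise independent for each fixed $y$. Two dyadic parameters are available, which accounts for the two logarithms.
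\item \textbf{Transference.} Lemma \ref{lem:key} carries the first two moments from the model to the points $\bx_\gamma$.
\end{enumerate}

\subsection{Reduction to one scale}

\begin{prop}\label{prop:local}
Let $\eps\in(0,1)$, and let $J\subseteq\cI$ be an interval of positive length. Let $W_K$ be the set of $\beta\in J$ such that
\begin{equation}\label{goal}
N(\log N)^2\la N(a\beta+b)\ra\la N\beta\ra\le28\eps
\end{equation}
for some integer $N>K$. If $K$ is admissible, and sufficiently large in terms of $a,b,\eps,J$, then $|W_K|\gg\eps|J|$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lines}, given Proposition \ref{prop:local}]
Suppose first that $a$ and $b$ are rational, with common denominator $d$. For every $\beta$, Dirichlet's theorem gives infinitely many $q$ with $\la q\beta\ra\le1/q$. For $N=dq$, both $\la N\alpha\ra$ and $\la N\beta\ra$ are then $O(1/N)$, and \eqref{TwoLogs} follows.

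Otherwise one of $a,b$ is irrational, and the denominators of its convergents supply infinitely many admissible $K$. Let $W$ be the set of $\beta\in\cI$ for which \eqref{goal} has infinitely many solutions. The sets $W_K$ decrease to $W\cap J$, so $|W\cap J|\gg\eps|J|$ for every interval $J\subseteq\cI$. Hence $\cI\setminus W$ has no density point, and is null. To finish, let $\eps\to0$ along a sequence, and recall that $\cI$ is arbitrary.
\end{proof}

\subsection{A random model}

For $D\in\N$, consider the normalised Fej\'er kernel and a modification of it:
\[
k_D(x)=\Bigl(\frac{\sin\pi Dx}{D\sin\pi x}\Bigr)^2=\frac1D\sum_{|j|<D}\Bigl(1-\frac{|j|}D\Bigr)e(jx),
\qquad f_D=k_D\Bigl(k_D-\frac14\Bigr).
\]
Then $f_D$ is a real trigonometric polynomial of degree less than $2D$, and
\begin{equation}\label{fD}
f_D(x)>0\ \Longrightarrow\ \la x\ra<\frac1D,\qquad
\int_\T f_D\ge\frac1{4D},\qquad
\int_\T f_D^2\le\int_\T|f_D|\le\frac1D.
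\end{equation}
The first assertion follows from $k_D(x)\le(2D\la x\ra)^{-2}$. For the second, the $2D-1$ coefficients of $k_D$ sum to $1$, so $\int k_D^2\ge1/(2D)$, whereas $\int k_D=1/D$. The third holds because $|f_D|\le k_D\le1$.

Let $K$ be large, and put $H=K^{1/10}$ and $L=\log K$. For $y\in[1,2]$, let $V(y)$ be the set of pairs $\bw=(m,n)$ of coprime integers with
\[
K<n\le HK,\qquad n\le m<2n,\qquad 1\le\Delta\le H,
\quad\text{where }\Delta=n(ny-m).
\]
For each such pair put $D=\lceil L^2\Delta/\eps\rceil$, so that $L^2\Delta/\eps\le D\le2L^2\Delta/\eps$. Bearing in mind that $\Delta$ and $D$ depend on $\bw$ and $y$, define
\[
Z_y(\bx)=\sum_{\bw\in V(y)}f_D(\bw\cdot\bx)\qquad(\bx\in\T^2).
\]

\begin{lemma}\label{lem:model}
We have $\int_1^2\int_{\T^2}Z_y\dd\bx\dd y\gg\eps$. Moreover, uniformly for $y\in[1,2]$, we have $\int_{\T^2}|Z_y|\ll\eps$ and $\int_{\T^2}Z_y^2\ll\eps$.
\end{lemma}

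\begin{proof}
Put $\sigma(y)=\sum_{\bw\in V(y)}1/D$. Distinct elements $\bw,\bw'$ of $V(y)$ are linearly independent, so $\bw\cdot\bx$ and $\bw'\cdot\bx$ are independent and uniform on $\T$ when $\bx$ is uniform on $\T^2$. Thus, by \eqref{fD},
\[
\int_{\T^2}Z_y\ge\frac{\sigma(y)}4,\qquad
\int_{\T^2}|Z_y|\le\sigma(y),\qquad
\int_{\T^2}Z_y^2\le\sigma(y)+\sigma(y)^2.
\]
It remains to show that $\sigma(y)\ll\eps$ and $\int_1^2\sigma(y)\dd y\gg\eps$.

Split $V(y)$ into $O(L^2)$ dyadic classes $R<n\le2R$, $A\le\Delta<2A$, with $A\ge1$. Within a class, the fractions $m/n$ are $(2R)^{-2}$-separated and lie in $[y-2A/R^2,y]$. There are therefore at most $9A$ of them, and each contributes at most $\eps/(L^2A)$ to $\sigma(y)$. Hence $\sigma(y)\ll\eps$.

Next, fix coprime $m,n$ with $K<n\le HK$ and $n\le m<2n$. As $\Delta$ runs over $[1,H]$, the point $y=m/n+\Delta/n^2$ stays in $[1,2]$, since $H\le n$. Consequently
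\[
\int_1^2\sigma(y)\dd y\ge\frac\eps{2L^2}\sum_{K<n\le HK}\frac{\varphi(n)}{n^2}\int_1^H\frac{\mathrm d\Delta}\Delta\gg\eps,
\]
where we used $\sum_{n\le x}\varphi(n)/n^2=6\pi^{-2}\log x+O(1)$.
\end{proof}

\subsection{Transference}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $\cF$ be the set of all Farey arcs of order $K$ contained in $J$. By M\"obius inversion, $J$ contains $|J|\varphi(q)+O(q^{1/2})$ reduced fractions with denominator $q$. Hence $\#\cF\asymp|J|K^2$ for large $K$.

Each $\bw\in V(y)$ has $|m-ny|\le H/K$, $n\le HK$, and $D\le2L^2H/\eps$. So the frequencies of $Z_y$ and of $Z_y^2$ lie in the set $B(y)$ of Lemma \ref{lem:key}, with
\[
T=K,\qquad h=8L^2H^2/\eps.
\]
For these parameters,
\[
\int_1^2\cE(y)\dd y\ll\eps^{-2}L^4K^{-1/10}\to0\qquad(K\to\infty).
\]
Let $\nu$ be the measure on $\cF\times[1,2]$ given by $K^{-2}$ times the product of counting measure and Lebesgue measure, and put $Z(\gamma,y)=Z_y(\bx_\gamma)$. Apply \eqref{transfer} to $Z_y$ and to $Z_y^2$, and integrate over $y$. For large $K$, Lemma \ref{lem:model} gives
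\[
\int Z\dd\nu\gg\eps|J|,\qquad\int Z^2\dd\nu\ll\eps|J|.
\]
Since $\int Z\dd\nu\le\int_{Z>0}Z\dd\nu$, Cauchy--Schwarz yields $\nu(Z>0)\gg\eps|J|$.

The map $(\gamma,y)\mapsto\beta$ in \eqref{param} is injective, and $K<Q\le3K$ for $y\in[1,2]$. It therefore sends $\{Z>0\}$ to a subset of $J$ of measure $\gg\eps|J|$. We claim that this subset lies in $W_K$.

If $Z(\gamma,y)>0$ then, by \eqref{fD}, some $\bw=(m,n)\in V(y)$ satisfies $\la\bw\cdot\bx_\gamma\ra<\eps/(L^2\Delta)$. The integer $N=mq+nq'$ satisfies $K<N\le3nK\le K^3$, and \eqref{identities} gives
\[
\la N\beta\ra\le\frac\Delta{nK}\le\frac{3\Delta}N,\qquad
\la N\alpha\ra\le\frac\eps{L^2\Delta}+\frac{|a|H}{K^2}.
\]
Thus
\[
N(\log N)^2\la N\alpha\ra\la N\beta\ra\le27\eps+27|a|L^2H^2K^{-2}\le28\eps
\]
for large $K$. This proves the proposition, and with it Theorem \ref{thm:lines}.
\end{proof}

\begin{remark}
Let $\omega\in\R$. Replacing $f_D(\bw\cdot\bx)$ by $f_D(\bw\cdot\bx-\omega)$ changes none of the estimates. So if $a$ and $b$ are not both rational, then for almost all $\beta$ we have
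\[
\liminf_{n\to\infty}n(\log n)^2\la n(a\beta+b)-\omega\ra\la n\beta\ra=0.
\]
\end{remark}

\section{Effective equidistribution}\label{sec:equi}

We now prove Theorem \ref{thm:equi}. For $\bx\in\T^2$ and a real $2\times2$ matrix $g$ of determinant $\pm1$, define
\[
\Lambda(g,\bx)=\bigl\{\bigl(e^t(r+\bw\cdot\bx),\ e^{-t/2}g\bw\bigr):r\in\Z,\ \bw\in\Z^2\bigr\}\in X.
\]
With $I$ the identity matrix, the lattices $\Lambda(I,\bx)$ form an expanding closed horosphere. We quote one result about it.

\begin{thm}[Kleinbock--Margulis]\label{thm:KM}
There exist $\ell\in\N$ and $\eta_0>0$ such that, for all $t\ge0$ and $F\in C_b^\ell(X)$,
\[
\int_{\T^2}F(\Lambda(I,\bx))\dd\bx=\int_XF\dd\mu+O\bigl(e^{-\eta_0t}\|F\|_{C_b^\ell}\bigr).
\]
\end{thm}

This is the standard consequence of exponential mixing. See \cite[Theorem 2.3 and Remark 2.4]{KM}, averaging the base point over the closed horosphere; the proof there shows that the constant is bounded by a Lipschitz norm plus a Sobolev norm, and hence by $O(\|F\|_{C_b^\ell})$.

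\subsection{Fibring over planar lattices}

We may suppose that $\|F\|_{C_b^\ell}\le1$, and that $t$ is large, as the theorem is trivial for bounded $t$. With $\kappa$ as in \eqref{Dio}, we take $c=(41(4\kappa+2))^{-1}$. In this section $H=e^t$ and $\tau=s+t/2$. Write
\[
\Phi(g,\bx)=F(\Lambda(g,\bx)),\qquad
\overline\Phi(g)=\int_{\T^2}\Phi(g,\bx)\dd\bx,\qquad
\Psi=\Phi-\overline\Phi.
\]
For $A\in\mathrm{GL}(2,\Z)$, $g'\in\SL(2,\R)$, and $\bz\in\R^2$, we have
\begin{align}
\Phi(gA,A^{\mathsf T}\bx)&=\Phi(g,\bx),\label{inv}\\
\Phi(g'g,\bx)&=\Phi(g,\bx)+O(\|g'-I\|),\label{Lip1}\\
\Phi(g,\bx+g^{\mathsf T}\bz)&=\Phi(g,\bx)+O(H^{3/2}\|\bz\|).\label{Lip2}
\end{align}
Indeed, the first operation fixes the lattice, the second multiplies it by $\mathrm{diag}(1,g')$, and the third shears it by $H^{3/2}\bz$. The same three statements follow for $\Psi$.

Put $\btheta=(a,b)$, and let $g_\beta$ be the linear map
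\[
(M,N)\mapsto\bigl(e^\tau(N\beta-M),\ e^{-\tau}N\bigr).
\]
As $N(a\beta+b)=aM+bN+a(N\beta-M)$, the lattice $g_{t,s}u(a\beta+b,\beta)\Z^3$ is obtained from $\Lambda(g_\beta,\btheta)$ by adding $ae^{t-s}$ times the second coordinate to the first. Hence
\[
F\bigl(g_{t,s}u(a\beta+b,\beta)\Z^3\bigr)=\overline\Phi(g_\beta)+\Psi(g_\beta,\btheta)+O(H^{-1}).
\]
Theorem \ref{thm:equi}, with $\eta=\min\{1/2,\eta_0/(\ell+1)\}$, now follows from the next two lemmas.

\subsection{The main term}

\begin{lemma}
We have $\int_J\overline\Phi(g_\beta)\dd\beta=|J|\int_XF\dd\mu+O(e^{-\eta_0t/(\ell+1)})$.
\end{lemma}

\begin{proof}
Let $\delta=e^{-\eta_0t/(2\ell+2)}$. If $g_\beta\Z^2$ has a non-zero vector of length less than $\delta$, then $\la N\beta\ra<\delta e^{-\tau}$ for some $N$ with $1\le N<\delta e^\tau$. Such $\beta\in\cI$ form a set of measure $O(\delta^2)$.

For any other $\beta$, a reduced basis gives $g\in\SL(2,\R)$ with $g\Z^2=g_\beta\Z^2$ and $\|g\|\ll\delta^{-1}$. By \eqref{inv}, we have $\overline\Phi(g_\beta)=\overline\Phi(g)$. Apply Theorem \ref{thm:KM} to the function $\Lambda\mapsto F(\mathrm{diag}(1,g)\Lambda)$, whose $C_b^\ell$-norm is $O(\delta^{-2\ell})$. This gives
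\[
\overline\Phi(g_\beta)=\int_XF\dd\mu+O(\delta^{-2\ell}e^{-\eta_0t})=\int_XF\dd\mu+O(\delta^2).
\qedhere
\]
\end{proof}

\subsection{The oscillatory term}

\begin{lemma}
We have $\int_J\Psi(g_\beta,\btheta)\dd\beta\ll H^{-1/2}$.
\end{lemma}

\begin{proof}
We begin by choosing a scale. Dirichlet's theorem gives reduced fractions $r_1/K_1$ and $r_2/K_2$, with denominators at most $e^{s/2}$, for which $|K_1a-r_1|$ and $|K_2b-r_2|$ are at most $e^{-s/2}$. Let $K=\max\{K_1,K_2\}$. Taking $k=K_1K_2$ in \eqref{Dio} gives $K^{-2\kappa}\ll Ke^{-s/2}$, so $K\gg H^{41}$ by our choice of $c$. Thus $K$ is admissible, and
\[
H^{40}\le K\le e^{s/2}\le T,\qquad\text{where }T=e^\tau/K.
\]

Farey arcs of order $K$ have length at most $1/K$, so those contained in $J$ cover all of $J$ except for measure $2/K$. Parametrise them by \eqref{param}. The part of an arc with $y>H$ has length
\[
\frac1{q(Hq+q')}\le\frac1{q(HqK)^{1/2}}.
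\]
Each $q\le K$ occurs for $O(q)$ arcs, so these parts have total length $O(H^{-1/2})$. By symmetry, the same holds for $y<1/H$. We may therefore restrict to $y\in[1/H,H]$, where $K/H<Q\le2HK$.

Let $A$ be the matrix with columns $(p,q)$ and $(p',q')$, so that $A^{\mathsf T}\btheta=\bx_\gamma$. By \eqref{identities} and the relation $N=nQ+q(m-ny)$,
\[
g_\beta A=\begin{bmatrix}1&0\\qQe^{-2\tau}&1\end{bmatrix}g(Q,y),
\qquad\text{where }
g(Q,y)=\begin{bmatrix}e^\tau/Q&-ye^\tau/Q\\0&Qe^{-\tau}\end{bmatrix}.
\]
Here $qQe^{-2\tau}\le2He^{-s}\ll H^{-1}$. Sort the arcs into $O(H^6)$ classes $\cF$, according to the integer parts of $H^3q/K$ and $H^3q'/K$. In each class, let $Q_0=Q_0(y)$ be the value of $Q$ for one fixed arc. Then $Q/Q_0=1+O(H^{-1})$ throughout the class. Since $\sum_\gamma\int Q^{-2}\dd y\le|J|$, equations \eqref{inv} and \eqref{Lip1} give
\begin{equation}\label{frozen}
\int_J\Psi(g_\beta,\btheta)\dd\beta
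=\sum_{\cF}\int_{1/H}^HQ_0^{-2}\sum_{\gamma\in\cF}\Psi(g(Q_0,y),\bx_\gamma)\dd y+O(H^{-1/2}).
\end{equation}

Fix a Schwartz function $\chi$ on $\R^2$, of integral one, with $\widehat\chi$ supported in $[-1,1]^2$. Given $\cF$ and $y$, put $g=g(Q_0,y)$ and
\[
P(\bx)=\int_{\R^2}\Psi(g,\bx+H^{-3}g^{\mathsf T}\bz)\chi(\bz)\dd\bz.
\]
By \eqref{Lip2}, replacing $\Psi(g,\cdot)$ by $P$ in \eqref{frozen} costs $O(H^{-3/2})$ in total. The function $P$ is $O(1)$ and has mean zero. Its Fourier coefficient at $\bw$ has the factor $\widehat\chi(-H^{-3}g\bw)$, so its frequencies satisfy $\|g\bw\|_\infty\le H^3$. They therefore lie in $B(y)$, with $h=2H^4<T$.

Now Lemma \ref{lem:key} gives $\sum_{\gamma\in\cF}P(\bx_\gamma)\ll K^2\cE(y)$. There are $O(H^6)$ classes, the range of $y$ is covered by $O(H)$ unit intervals, and $Q_0^{-2}\le H^2K^{-2}$. The remaining contribution to \eqref{frozen} is thus
\[
\ll H^6\cdot H\cdot H^2\cdot h^2K^{-1/2}\ll H^{17}K^{-1/2}\le H^{-3}.
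\]
This proves the lemma, and completes the proof of Theorem \ref{thm:equi}.
\end{proof}

\end{document}
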